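\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Arg}{\mathrm{Arg}\,}
\newcommand{\dist}{\mathrm{dist}}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf \LARGE Shadowing of arbitrary heteroclinic chains\\[1mm] in the NLS toy model}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every chain of heteroclinic connections in the toy model of Colliander \emph{et al.} is shadowed by a true orbit. The chain may be infinite in both directions and may turn back at any step. Instead of dropping dimensions, each transition moves a small mass to a place where it can be used again. We also show that the least time needed for $N$ consecutive transitions is asymptotic to $N\log N/(2\sqrt3)$, and that four modes suffice for positive topological entropy.
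\end{abstract}

\section{Introduction}

This paper is about orbits that follow chains of heteroclinic connections in the toy model
\begin{equation}
 \dot b_k=-i|b_k|^2b_k+2i\,\bar b_k\,(b_{k-1}^2+b_{k+1}^2),\qquad k\in\Z. \label{eq:toy}
\end{equation}
The model was derived in \cite{CK} to describe the transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation (NLS) on the two-torus. For every $j$ it has a periodic orbit $\T_j$ carried by the mode $j$, and neighbouring periodic orbits are connected in both directions. The connections are not transversal, so the usual arguments of Arnold diffusion \cite{Ar} do not apply to them.

It was nevertheless proved in \cite{CK} that $\T_0\to\T_1\to\dots\to\T_N$ can be followed for every finite $N$. Guardia and Kaloshin \cite{GK} did this in time $O(N^2)$, with the exponentially small errors needed for NLS. Delshams, Simon and Zgliczy\'nski \cite{DSZ} explained the phenomenon by a mechanism of \emph{dropping dimensions}, and proved the shadowing of these finite chains in a simplification of \eqref{eq:toy}. The sequel \cite{DZ} treats finite chains in a class of lattices modelled on \eqref{eq:toy}. In this mechanism every transition consumes dimensions and must take place in a direction not used before. As far as we know, all previous shadowing results for long chains in \eqref{eq:toy} concern finite monotone chains.

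We show that neither restriction is needed: in the original system \eqref{eq:toy}, \emph{every} chain is shadowed. Moreover, the initial values of all but three modes can be prescribed, so four real parameters suffice for infinitely many transitions. For the monotone chain we find the optimal time at fixed accuracy, including the constant. The proofs use the first integrals of \eqref{eq:toy}, and we make no claim about the abstract conjecture in \cite{DSZ}.

Prescribed itineraries were known in other lattices and resonant systems, where the connections are made transversal by a suitable perturbation or coupling \cite{KLS,GG,GGMP}. Unbounded growth of Sobolev norms was obtained by Hani \cite{H} for the resonant system of NLS, and recently by Chen \cite{Ch} for NLS itself. Both combine infinitely many finite transfers, and neither follows an infinite chain of \eqref{eq:toy}.

Our tools have well-known origins. Near $\T_j$ we solve a Shilnikov boundary value problem \cite{Sh}, as was done for this model in \cite{GK}. We join the pieces with gaps, as in Lin's method \cite{L}. The gaps are closed by sign conditions, in the spirit of covering relations \cite{ZGi,DSZ}. The geometric picture is related to the scattering maps of \cite{DLS,GLS}.

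Section~\ref{sec:results} states the results and Section~\ref{sec:idea} describes the mechanism. Section~\ref{sec:local} collects local estimates. Section~\ref{sec:top} contains the main topological theorem. It is applied to arbitrary chains in Section~\ref{sec:all} and to the monotone chain in Section~\ref{sec:mono}.

\subsection{Notation}

The phase space is $\ell^2(\Z,\mathbb C)$, with canonical basis $\mathbf e_k$. We put $r_k=|b_k|^2$, $\lambda=\sqrt3$ and $\omega=e^{2\pi i/3}$. A complex number is written as $w=\omega y+\bar\omega x$ with real $x=x(w)$ and $y=y(w)$. We set $\|w\|=\max(|x|,|y|)$, so that
\[ \tfrac{\sqrt3}{2}\|w\|\le |w|\le\sqrt3\,\|w\|. \]
Real linear maps of $\mathbb C$ carry the corresponding operator norm. On the half-plane $\{y>0\}$ we use the branch $\Arg w\in(\pi/3,4\pi/3)$. The cone $\{y\ge|x|\}$ is the quadrant $\pi/2\le \Arg w\le\pi$.

For neighbouring integers $p,q$ we continue the pair in both directions as
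\[ p'',\ p',\ p,\ q,\ q',\ q'', \]
so that $p'=2p-q$ and $q'=2q-p$.

The constants $C$, $c$ and those implicit in $O(\cdot)$ are absolute. A subscript $\sigma$ allows dependence on a small parameter $\sigma$.

\section{Heteroclinic chains, the statement of the results}\label{sec:results}

System \eqref{eq:toy} preserves the mass and the energy,
\[ M=\sum_k r_k,\qquad H=\sum_k\Big(\tfrac14r_k^2-\re(\bar b_k^2b_{k+1}^2)\Big), \]
and its solutions in $\ell^2$ are global. Let $\T_p=\{e^{i\theta}\mathbf e_p:\theta\in\mathbb R\}$. For $|p-q|=1$ and $s=\pm1$, direct substitution shows that
\[ \gamma_{p,q,s}(t)=e^{-it}(1+e^{2\lambda t})^{-1/2}\big(\mathbf e_p+s\bar\omega e^{\lambda t}\mathbf e_q\big) \]
is a solution going from $\T_p$ to $\T_q$. We denote by $\Gamma_{p,q,s}$ the closure of $\{e^{i\theta}\gamma_{p,q,s}(t):\theta,t\in\mathbb R\}$.

\begin{definition}
A \emph{chain} is a sequence $(j_n,s_n)_{n\in\Z}$ with $j_n\in\Z$, $|j_{n+1}-j_n|=1$ and $s_n=\pm1$. A solution of mass one \emph{$\epsilon$-shadows} the chain if there are increasing times $t_n$, with $t_n\to\pm\infty$ as $n\to\pm\infty$, such that
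\[ \dist(b(t_n),\T_{j_n})<\epsilon,\qquad \dist(b(t),\Gamma_{j_n,j_{n+1},s_n})<\epsilon\quad\mbox{for }t\in[t_n,t_{n+1}]. \]
Finite chains $j_0,\dots,j_N$ are treated in the same way. A mode is \emph{relevant} if its index is at distance at most one from some $j_n$.
\end{definition}

\begin{theorem}\label{thm:all}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Take any chain with $j_0=0$, and any complex numbers $(a_k)_{|k|\ge2}$ such that
\begin{equation}
 \sum_{|k|\ge2}|a_k|^2\le\delta^2,\qquad a_k\ne0\ \mbox{ for all relevant }k. \label{eq:a}
\end{equation}
Then some solution of \eqref{eq:toy} with $b_k(0)=a_k$ for $|k|\ge2$ $\epsilon$-shadows the chain. The differences $t_{n+1}-t_n$ can be made larger than any prescribed numbers.
\end{theorem}

A mode that vanishes initially vanishes forever. So the condition $a_k\ne0$ is necessary for the modes visited by the chain, and bounded chains are shadowed in finite-dimensional subsystems. For $j_n=n$ one may take $a_k$ decaying faster than any exponential. Then for each $\varrho>1$ the sum $\sum\varrho^{|k|}|b_k(t)|^2$ is finite at all times and tends to infinity.

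Let $\mathcal T(N,\epsilon)$ be the infimum of $t_N-t_0$ over the solutions that $\epsilon$-shadow the finite chain $j_n=n$, $s_n=1$, $0\le n\le N$.

\begin{theorem}\label{thm:speed}
For every sufficiently small $\epsilon>0$,
\[ \lim_{N\to\infty}\frac{\mathcal T(N,\epsilon)}{N\log N}=\frac1{2\sqrt3}. \]
More precisely:
\begin{itemize}
\item[(i)] for all $\epsilon,\eta>0$ some solution $\epsilon$-shadows the infinite chain $j_n=n$, $s_n=1$, with
\[ \limsup_{|n|\to\infty}\frac{|t_n|}{|n|\log|n|}\le\frac1{2\sqrt3}+\eta; \]
\item[(ii)] for small $\epsilon$ and $N\ge3$ we have $\mathcal T(N,\epsilon)\ge \frac{N}{2\sqrt3}(\log N-\log\log N-C)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:entropy}
The restriction of \eqref{eq:toy} to four consecutive modes and $M=1$ has positive topological entropy.
\end{theorem}

By Theorem~\ref{thm:speed}(ii), the differences $t_{n+1}-t_n$ cannot be bounded for every chain. We do not know whether they can be bounded for every bounded chain.

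\section{The geometric idea of reusing a mode}\label{sec:idea}

This section is only a guide to the proof. Near $\T_p$ the modes $p\pm1$ are hyperbolic. The other small modes are almost constant, so they rotate with unit speed relative to $b_p$.

Consider a transition from $\T_p$ to $\T_q$, and let the mode $q'$ ahead of it carry a small mass $A$. On arrival this mode becomes hyperbolic. It drives the orbit away from $\T_q$ unless it lies close to its stable line. This is one condition on its phase, and it can be met by choosing how long the orbit waits near $\T_p$. The mode $q'$ is then absorbed.

The orbit must also arrive close to the stable line of the mode $p$. We meet this second condition by letting the mode $p'$ grow along its unstable line as the orbit leaves $\T_p$. If it reaches a mass $B$, the first integrals show that the condition is approximately $A=B$. For $A>0$ the defect changes sign as $B$ varies, and this replaces transversality.

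The transition therefore moves a small mass from $q'$ to $p'$. That is exactly where the mass is needed for a later transition from $\T_q$ back to $\T_p$. Nothing has been consumed.

\section{Local coordinates, cones}\label{sec:local}

\subsection{Almost conserved quantities}

From \eqref{eq:toy} we get
\begin{gather}
 \dot r_k=F_{k-1}-F_k,\qquad F_k=4\,\mathrm{Im}(\bar b_k^2b_{k+1}^2),\qquad |F_k|\le4r_kr_{k+1}, \label{eq:flux}\\
 |\dot b_k|\le(r_k+2r_{k-1}+2r_{k+1})\,|b_k|. \label{eq:log}
\end{gather}
In particular, if $M=1$, every nonzero mode satisfies $|\frac d{dt}\log b_k|\le2$.

For an interval $I\subset\Z$ let
\[ K_I=\sum_{k,l\in I,\ k<l}r_kr_l+2\sum_{k,k+1\in I}\re(\bar b_k^2b_{k+1}^2). \]
We write $K=K_\Z$, and $E_{pq}=K_{\{p,q\}}$ for neighbours $p,q$.

\begin{lemma}\label{lem:K}
The function $K$ is a first integral. Moreover, with $I=\{p',p,q,q'\}$,
\[ |\dot E_{pq}|\le12\,r_pr_q(r_{p'}+r_{q'}),\qquad |\dot K_I|\le12M\,(r_{p'}r_{p''}+r_{q'}r_{q''}). \]
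\end{lemma}
\textbf{Proof:} For any interval $I$ we have $2K_I=M_I^2-4H_I$, where $M_I$ and $H_I$ are the mass and energy of the system with the modes outside $I$ deleted. So $K_I$ changes only through the terms $2i\bar b_kb_l^2$, where $k$ is an endpoint of $I$ and $l\notin I$ is its neighbour. It remains to note that $|\partial K_I/\partial b_k|\le3|b_k|(M_I-r_k)$. \qed

\subsection{The chart at $\T_p$}

Write $b_k=|b_k|e^{i\theta_k}$. If $b_p\ne0$, the \emph{$p$-th chart} uses $w_k=b_ke^{-i\theta_p}$, as in \cite{CK}. We put $x_k=x(w_k)$ and $y_k=y(w_k)$. For $k=p\pm1$, system \eqref{eq:toy} gives
\begin{align}
 \dot b_p&=b_p\big(-ir_p+2i(w_{p-1}^2+w_{p+1}^2)\big), \label{eq:bp}\\
 \dot w_k&=r_pLw_k+Q_kw_k=(L+\mathcal R_k)w_k. \label{eq:w}
\end{align}
Here $\mathcal R_k=(r_p-1)L+Q_k$ and
\[ Lz=iz+2i\bar z,\qquad Q_kz=-i\big(r_k+2\re(w_{p-1}^2+w_{p+1}^2)\big)z+2iw_{2k-p}^2\,\bar z. \]
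We have $L\omega=-\lambda\omega$ and $L\bar\omega=\lambda\bar\omega$, so $x$ is unstable and $y$ is stable. Also
\begin{equation}
 \|Q_k\|\le C(r_{p-1}+r_{p+1}+r_{2k-p}),\qquad E_{pk}=3r_p\,x_ky_k, \label{eq:Q}
\end{equation}
the second formula because $|w|^2+2\re w^2=3xy$.

The \emph{time reversal} $b(t)\mapsto\bar b(-t)$ preserves \eqref{eq:toy}, exchanges $x$ and $y$, and maps $\Gamma_{p,q,s}$ onto $\Gamma_{q,p,s}$.

Given a small $\sigma>0$, define $S$ by $\sigma=(1+e^{2\lambda S})^{-1/2}$. At $\gamma_{p,q,s}(-S)$ we have $w_q=s\sigma\bar\omega$ in the $p$-th chart. At $\gamma_{p,q,s}(S)$ we have $w_p=s\sigma\omega$ in the $q$-th chart.

\subsection{A linear boundary value problem}

\begin{lemma}\label{lem:cone}
Let $0<\eta<\lambda$ and $\kappa=\lambda-\eta$. Consider $\dot w=(L+R(t))w$ on $[0,T]$, where $R$ is measurable and $\|R(t)\|\le\eta$.
\begin{itemize}
\item[(i)] The unstable cone $\{|x|\ge|y|\}$ is forward invariant, and in it $\frac d{dt}\|w\|\ge\kappa\|w\|$. The stable cone $\{|y|\ge|x|\}$ is backward invariant, and in it $\frac d{dt}\|w\|\le-\kappa\|w\|$.
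\item[(ii)] Every solution satisfies
\[ \|w(t)\|\le\max\big(|y(0)|e^{-\kappa t},\ |x(T)|e^{-\kappa(T-t)}\big). \]
\item[(iii)] For given $y(0)$ and $x(T)$ there is exactly one solution. After rescaling time to $[0,1]$, it depends continuously in the uniform norm on $y(0)$, $x(T)$, $T$ and $R$, where $R$ carries the weak-$*$ topology of $L^\infty$.
\end{itemize}
\end{lemma}
\textbf{Proof:} We have $|\dot x-\lambda x|\le\eta\|w\|$ and $|\dot y+\lambda y|\le\eta\|w\|$. Near a nonzero point with $|x|=|y|$, therefore, $|x|$ increases and $|y|$ decreases. This gives (i). For (ii), follow $w(t)$ forward if it lies in the unstable cone, and backward otherwise.

By (ii) the linear map $w(0)\mapsto(y(0),x(T))$ is injective, hence invertible. The rescaled fundamental matrices are equi-Lipschitz for bounded $T$. The Arzel\`a--Ascoli theorem and passage to the limit in the integral equation show that they depend continuously on $(T,R)$. This proves (iii). \qed

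\section{The mechanism of reusing modes---the main topological theorem}\label{sec:top}

We choose first $\sigma$ small, then $\Lambda$ large depending on $\sigma$, and finally $\delta$ small depending on both. From now on $\kappa=\lambda-\sigma$. Fix a chain with $j_0=0$ and numbers $a_k$ satisfying \eqref{eq:a}. When the index $n$ is understood we write $p=j_n$ and $q=j_{n+1}$.

\subsection{Pseudo-orbits}

Suppose that for each $n\ge0$ we are given an integer $m_n$ and positive numbers $T_n^-<T_n^+$ and $\beta_n^+$ such that
\begin{equation}
 \rho_n:=e^{-\kappa T_n^-}\le\delta^3,\qquad \rho_n\le\beta_n^+\le2\delta. \label{eq:data}
\end{equation}
They will be specified in Sections~\ref{sec:all} and~\ref{sec:mono}. Let $\mathcal B$ be the closed ball of radius $\sigma$ in the space of $L^\infty$ functions from $[0,1]$ to the real linear maps of $\mathbb C$. With the weak-$*$ topology it is compact and metrizable. The parameters of the construction are
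\[ \zeta\in[-\sigma,\sigma]^4,\qquad (T_n,\beta_n,R_n^-,R_n^+)\in P_n:=[T_n^-,T_n^+]\times[\rho_n,\beta_n^+]\times\mathcal B^2. \]
The vector $\zeta$ lists the $x$ and $y$ components of the modes $\pm1$ of a point $b^\zeta$. Its other modes are $b^\zeta_k=a_k$ for $|k|\ge2$, and $b_0^\zeta>0$ is determined by $M=1$.

A \emph{pseudo-orbit} consists of alternating stays and flights.

\medskip\noindent\emph{Stay $n$.} The input consists of the modes $b_k$, $k\ne p\pm1$, with $b_p\ne0$, and of two numbers $y_{p\pm1}(0)$. For $n=0$ it is read from $b^\zeta$. By Lemma~\ref{lem:cone} we can solve on $[0,T_n]$
\[ \dot w_{p\pm1}=\big(L+R_n^\pm(t/T_n)\big)w_{p\pm1},\qquad x_q(T_n)=s_n\sigma,\quad x_{p'}(T_n)=\beta_n. \]
We then solve \eqref{eq:bp} and put $b_{p\pm1}=w_{p\pm1}e^{i\theta_p}$. Finally we solve \eqref{eq:toy} for the \emph{outer modes} $|k-p|\ge2$. Their total mass is denoted by $\mu$. Since
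\begin{equation}
 |\dot r_p|\le4(r_{p-1}+r_{p+1})r_p,\qquad |\dot\mu|\le4(r_{p-1}+r_{p+1})\mu, \label{eq:mu}
\end{equation}
these solutions exist on all of $[0,T_n]$. The end point of the stay is called $b^-$.

\medskip\noindent\emph{Flight $n$.} This is the solution of \eqref{eq:toy} starting at $b^-$, for time $2S$. Its end point is called $\tilde b$, with coordinates $\tilde w_k$ in the $q$-th chart.

\medskip
Both modes $p\pm1$ are nonzero at $b^-$. By \eqref{eq:log} and induction, all relevant modes are nonzero during flights, and all relevant modes except possibly $p\pm1$ are nonzero during stay $n$.

We keep track of their arguments $\theta_k$ as real numbers. We start from fixed arguments of the $a_k$ and from $\theta_0=0$, and continue them in time. At the end of stay $n$ we reset $\theta_{p\pm1}=\theta_p+\arg w_{p\pm1}$, using fixed branches with values in $(-2\pi,2\pi)$ on the half-planes $\{x>0\}$ and $\{x<0\}$.

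\medskip\noindent\emph{The input of stay $n+1$.} Let $\Phi_n=\theta_{q'}-\theta_q-2\pi m_n$, evaluated at $\tilde b$. Let $\hat\Phi_n$ be the point of $[\pi/2,\pi]$ nearest to $\Phi_n$. The modes $k\ne p,q'$ are taken from $\tilde b$, and
\begin{equation}
 y_p(0)=y(\tilde w_p),\qquad y_{q'}(0)=y\big(|\tilde w_{q'}|e^{i\hat\Phi_n}\big)\ge|\tilde w_{q'}|/\sqrt3>0. \label{eq:input}
\end{equation}
Let $b^+$ be the initial point of stay $n+1$, with coordinates $w_k^+$. We measure the gap between $\tilde b$ and $b^+$ by
\[ G_n=\Phi_n-\Arg w_{q'}^+,\qquad J_n=E_{pq}(\tilde b)-E_{pq}(b^+). \]
Each of these objects is a continuous function of finitely many parameters.

\medskip
For negative times we make the same construction for the reversed chain $(j_{-n},s_{-n-1})_{n\ge0}$, starting from $\overline{b^\zeta}$. This second \emph{half} has its own data \eqref{eq:data} and its own parameter sets $\hat P_n$. The two halves share only $\zeta$.

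\subsection{The choice of the parameters}

\begin{lemma}\label{lem:fix}
The parameters can be chosen so that in both halves, for every $n\ge0$:
\begin{itemize}
\item[(P1)] stay $0$ starts at $b^\zeta$ in the first half and at $\overline{b^\zeta}$ in the second;
\item[(P2)] if $\|\mathcal R_{p\pm1}\|\le\sigma$ throughout stay $n$, then this stay solves \eqref{eq:toy};
\item[(P3)] $G_n>0$ implies $T_n=T_n^-$, and $G_n<0$ implies $T_n=T_n^+$;
\item[(P4)] $J_n>0$ implies $\beta_n=\beta_n^+$, and $J_n<0$ implies $\beta_n=\rho_n$.
\end{itemize}
\end{lemma}
\textbf{Proof:} We define a self-map of the compact convex set $[-\sigma,\sigma]^4\times\prod P_n\times\prod\hat P_n$. In each half, replace $T_n$ by the point of $[T_n^-,T_n^+]$ nearest to $T_n-G_n$. Replace $\beta_n$ by the point of $[\rho_n,\beta_n^+]$ nearest to $\beta_n+J_n$. Replace $R_n^\pm(\tau)$ by the radial retraction of $\mathcal R_{p\pm1}$, evaluated at time $\tau T_n$ of stay $n$, onto the ball of radius $\sigma$.

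Replace the $x$ components of $\zeta$ by the values $x_{\pm1}(0)$ produced by stay $0$ of the first half. Replace its $y$ components by the values $x_{\pm1}(0)$ produced by stay $0$ of the second half. These lie in $[-\sigma,\sigma]$ by Lemma~\ref{lem:cone}(ii).

The map is continuous in the product topology, so it has a fixed point by the Schauder--Tychonoff theorem. The fixed point equations give (P1)--(P4). \qed

We fix such parameters and study one half. The task is to show that the gaps vanish.

\subsection{Estimates during a stay}

We call a stay \emph{regular} if at its beginning $|1-r_p|\le7\sigma^2$, $\mu\le\sigma^2$ and $|y_{p\pm1}|\le2\sigma$. Stay $0$ is regular.

\begin{lemma}\label{lem:stay}
Suppose that stay $n$ is regular, and omit the index $n$. Then the stay solves \eqref{eq:toy}, and throughout it:
\begin{itemize}
\item[(a)] $|1-r_p|+r_{p-1}+r_{p+1}+\mu\le C\sigma^2$, and $\int_0^T(r_{p-1}+r_{p+1})\,dt\le C\sigma^2$;
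\item[(b)] $|\dot\theta_p+1|\le C\sigma^2$, and $|\frac d{dt}\log b_k|\le C\sigma^2$ for the nonzero outer modes;
\item[(c)] $K=(1+O(\sigma^2))\,\mu(t)+O(\delta^3)$.
\end{itemize}
Moreover, for either neighbour $q$ of $p$,
\begin{align}
 |E_{pq}(0)|&\le C\sigma^2\big(r_{p'}(0)+r_{q'}(0)\big)+C\big(|x_q(T)|\rho+T^-\rho^2\big), \label{eq:E0}\\
 |E_{pq}(T)|&\le C\sigma^2\big(r_{p'}(T)+r_{q'}(T)\big)+C\big(|y_q(0)|\rho+T^-\rho^2\big). \label{eq:ET}
\end{align}
\end{lemma}
\textbf{Proof:} Lemma~\ref{lem:cone}(ii) gives $\|w_{p\pm1}(t)\|\le2\sigma\max(e^{-\kappa t},e^{-\kappa(T-t)})$. By \eqref{eq:mu}, $r_p$ and $\mu$ change only by factors $1+O(\sigma^2)$. This proves (a). Hence $\|\mathcal R_{p\pm1}\|\le C\sigma^2\le\sigma$, and (P2) applies. Part (b) follows from \eqref{eq:bp} and \eqref{eq:log}.

For (c), evaluate
\[ K=r_p\mu+O(\mu^2)+O(r_{p-1}+r_{p+1}) \]
at $t=T/2$, where $r_{p\pm1}\le Ce^{-\kappa T}\le C\delta^3$.

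To prove \eqref{eq:E0}, let $t_*$ be the largest $t\in[0,T]$ with $2\sigma e^{-\kappa t}\ge|x_q(T)|e^{-\kappa(T-t)}$. For $t\le t_*$ we have $\|w_q(t)\|\le2\sigma e^{-\kappa t}$. Considering separately the cases $t_*<T$ and $t_*=T$, we get
\[ |E_{pq}(t_*)|\le C\sigma^2e^{-2\kappa t_*}\le C\big(|x_q(T)|e^{-\kappa T}+e^{-2\kappa T}\big). \]
Lemma~\ref{lem:cone}(ii) and (b) also give
\[ r_{p'}(t)\le C\big(r_{p'}(0)+e^{-2\kappa(T-t)}\big),\qquad r_{q'}(t)\le r_{q'}(0)e^{C\sigma^2t}. \]
So, by Lemma~\ref{lem:K},
\[ \int_0^{t_*}|\dot E_{pq}|\,dt\le C\sigma^2\big(r_{p'}(0)+r_{q'}(0)+Te^{-2\kappa T}\big). \]
Since $T\ge T^-\ge1$, we have $Te^{-2\kappa T}\le T^-\rho^2$, and \eqref{eq:E0} follows. The proof of \eqref{eq:ET} is the same with time reversed. \qed

\subsection{The main topological shadowing theorem}

We say that the pseudo-orbit is \emph{exact up to stay $n$} if stays $0,\dots,n$ are regular and if, for every $l<n$, we have $G_l=0$, flight $l$ ends where stay $l+1$ begins, and flight $l$ remains $C_\sigma\delta$-close to $e^{i\theta}\gamma_{j_l,j_{l+1},s_l}(t)$, $|t|\le S$, for some $\theta$.

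It is always exact up to stay $0$. An exact part is a single solution of mass one. Since $K$ is conserved, Lemma~\ref{lem:stay}(c) shows that in all its stays
\begin{equation}
 \mu=(1+O(\sigma^2))\sum|a_k|^2+O(\delta^3)\le2\delta^2. \label{eq:muglobal}
\end{equation}

At the end of stay $n$ define
\[ A_n=r_{q'},\qquad \Theta_n=\theta_{q'}-\theta_p-2\pi m_n. \]
Let $Y_n$ be the value of $|y_q(0)|$ in stay $n$, and let $X_n$ be the value of $|x_p(T_{n+1})|$ in stay $n+1$. Thus $X_n=\sigma$ if $j_{n+2}=j_n$, and $X_n=\beta_{n+1}$ otherwise. Put
\[ \mathcal E_n=Y_n\rho_n+T_n^-\rho_n^2+X_n\rho_{n+1}+T_{n+1}^-\rho_{n+1}^2. \]

\begin{theorem}\label{thm:top}
Assume that the pseudo-orbit is exact up to stay $n$, and that
\begin{itemize}
\item[(H1)] $\Theta_n>\Lambda$ if $T_n=T_n^+$, and $\Theta_n<-\Lambda$ if $T_n=T_n^-$;
\item[(H2)] $\Lambda\,\mathcal E_n\le A_n\le(\beta_n^+)^2$.
\end{itemize}
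Then it is exact up to stay $n+1$.
\end{theorem}
\textbf{Proof:} Write $A=A_n$ and $B=r_{p'}(\tilde b)$.

\medskip\noindent\emph{Step 1. The flight follows the connection.} Since $\beta_n\ge\rho_n$, Lemma~\ref{lem:cone}(ii) shows that at $b^-$
\begin{equation}
 \|w_{p'}\|=x_{p'}=\beta_n\le2\delta. \label{eq:beta}
\end{equation}
By \eqref{eq:ET}, \eqref{eq:muglobal} and (H2) we have $|E_{pq}(b^-)|\le C\delta^2$. As $x_q=s_n\sigma$, formula \eqref{eq:Q} gives $|y_q|\le C_\sigma\delta^2$.

The mass is one, so $b^-$ is $C_\sigma\delta$-close to $e^{i\theta}\gamma_{p,q,s_n}(-S)$ for some $\theta$. Parametrize the flight by $t\in[-S,S]$. By Gronwall's inequality it remains $C_\sigma\delta$-close to $e^{i\theta}\gamma_{p,q,s_n}(t)$. In particular $y(\tilde w_p)=s_n\sigma+O_\sigma(\delta)\ne0$, and stay $n+1$ is regular.

\medskip\noindent\emph{Step 2. The mode $q'$ has no gap.} During the flight each $\log b_k$ changes by at most $4S$. Hence $|G_n-\Theta_n|\le8S+4\pi<\Lambda$. If $G_n>0$, then (P3) gives $T_n=T_n^-$ and (H1) gives $G_n<0$, a contradiction. The case $G_n<0$ is excluded in the same way. So $G_n=0$.

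By \eqref{eq:input} and (H2), for large $\Lambda$,
\[ y(w^+_{q'})\ge c_\sigma\sqrt A\ge c_\sigma\sqrt\Lambda\,\rho_{n+1}\ge\rho_{n+1}. \]
Lemma~\ref{lem:cone}(ii), applied to stay $n+1$, now shows that $w_{q'}^+$ lies in the stable cone. Therefore $\Phi_n=\Arg w_{q'}^+\in[\pi/2,\pi]$ and $\hat\Phi_n=\Phi_n$. The numbers $\tilde w_{q'}$ and $w^+_{q'}$ thus have the same argument and the same positive $y$ component. So they are equal.

\medskip\noindent\emph{Step 3. The mode $p'$ grows and the mode $q'$ decays.} We claim that
\begin{equation}
 r_{p'}(b^-)\le C\sigma B,\qquad r_{q'}(\tilde b)\le C\sigma A. \label{eq:grow}
\end{equation}
By Step 1 there is an absolute constant $S_0$ such that $\|\mathcal R_{p'}\|\le\lambda-1$ in the $p$-th chart for $-S\le t\le-S_0$. By \eqref{eq:beta}, $w_{p'}$ starts in the unstable cone. Lemma~\ref{lem:cone}(i) shows that its norm is multiplied by at least $e^{S-S_0}$ on this interval.

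On $[-S_0,S]$ the integral of $r_{p'}+2r_{p''}+2r_p$ is at most
\[ 2\int_{-S_0}^\infty(1+e^{2\lambda t})^{-1}dt+C_\sigma\delta\le C. \]
So by \eqref{eq:log}, $r_{p'}$ changes there by a bounded factor. Since $e^{2S}\ge e^{\lambda S}\ge c/\sigma$, the first inequality in \eqref{eq:grow} follows. By Step 2, $\tilde w_{q'}$ lies in the stable cone, and the second inequality follows by time reversal.

\medskip\noindent\emph{Step 4. The mode $p$ has no gap.} Let $I=\{p',p,q,q'\}$. At $b^-$ we have $r_p=1+O(\sigma^2)$ and $r_q=O(\sigma^2)$, and at $\tilde b$ the roles of $p$ and $q$ are exchanged. The definition of $K_I$ and \eqref{eq:grow} give
\begin{align*}
 K_I(b^-)&=E_{pq}(b^-)+A+O(\sigma(A+B)),\\
 K_I(\tilde b)&=E_{pq}(\tilde b)+B+O(\sigma(A+B)).
\end{align*}
During the flight $r_{p'}\le C_\sigma B$, $r_{q'}\le C_\sigma A$ and $r_{p''}+r_{q''}\le C_\sigma\delta^2$. Hence Lemma~\ref{lem:K} gives
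\[ |K_I(\tilde b)-K_I(b^-)|\le C_\sigma\delta^2(A+B). \]
Next apply \eqref{eq:ET} to stay $n$, and \eqref{eq:E0} to stay $n+1$ with $p$ and $q$ exchanged. Using Step 2 and \eqref{eq:grow}, we get
\[ |E_{pq}(b^-)|+|E_{pq}(b^+)|\le C\sigma^2(A+B)+C\mathcal E_n. \]
Combining these estimates with (H2), we obtain
\[ |J_n-(A-B)|\le\big(C\sigma+C_\sigma\delta^2+C/\Lambda\big)(A+B)\le\tfrac14(A+B). \]

If $\beta_n=\beta_n^+$, then \eqref{eq:beta}, \eqref{eq:grow} and (H2) give $B\ge c(\beta_n^+)^2/\sigma\ge2A$, and so $J_n<0$. If $\beta_n=\rho_n$, then $B\le C_\sigma\rho_n^2\le C_\sigma A/\Lambda\le A/2$, and so $J_n>0$. Together with (P4), this forces $J_n=0$.

Finally, by \eqref{eq:Q} and \eqref{eq:input},
\[ J_n=3r_q\,y(\tilde w_p)\,\big(x(\tilde w_p)-x(w_p^+)\big). \]
Therefore $\tilde w_p=w_p^+$, and $\tilde b=b^+$. \qed

Suppose that both halves are exact up to every stay. By (P1), the first half and the time reversal of the second form one solution through $b^\zeta$, defined for all times. It is $C\sigma$-close to the periodic orbits during stays and $C_\sigma\delta$-close to the connections during flights. So it $C\sigma$-shadows the chain, with $t_0=0$ and with
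\begin{equation}
 t_{n+1}-t_n=T_n+2S\qquad(n\ge0), \label{eq:times}
\end{equation}
and likewise for negative $n$.

\section{Diffusion along an arbitrary chain}\label{sec:all}

\subsection{Proof of Theorem~\ref{thm:all}}

Take $\sigma$ with $C\sigma<\epsilon$. In each half we put
\[ T_n^\pm=2\pi(1\pm\sigma)m_n,\qquad \beta_n^+=2\delta, \]
and choose integers $m_0\le m_1\le\dots$ inductively, before applying Lemma~\ref{lem:fix}.

Suppose that $m_0,\dots,m_{n-1}$ have been chosen. The input of stay $n$ is then a continuous function on the compact set $[-\sigma,\sigma]^4\times P_0\times\dots\times P_{n-1}$. The mode $q'$ is a relevant outer mode, so it does not vanish there. Hence there are $\alpha_n>0$ and $D_n$ such that, for all values of the parameters,
\begin{equation}
 r_{q'}\ge\alpha_n,\qquad |\theta_{q'}-\theta_p|\le D_n\qquad\mbox{at the beginning of stay }n. \label{eq:apriori}
\end{equation}

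If the pseudo-orbit is exact up to stay $n$, Lemma~\ref{lem:stay}(b) gives
\[ |\Theta_n-(T_n-2\pi m_n)|\le D_n+C\sigma^2m_n,\qquad A_n\ge\alpha_ne^{-C\sigma^2m_n}. \]
At the endpoints $T_n^\pm$ we have $T_n-2\pi m_n=\pm2\pi\sigma m_n$. Whatever $m_{n+1}\ge m_n$ is chosen later, $\mathcal E_n\le C\rho_n\le Ce^{-m_n}$. Also $A_n\le(\beta_n^+)^2$ by \eqref{eq:muglobal}.

So \eqref{eq:data}, (H1) and (H2) all hold once $m_n$ exceeds a bound depending only on $\sigma,\Lambda,\delta,\alpha_n$ and $D_n$. We choose $m_n$ beyond this bound, and as large as we please. By Theorem~\ref{thm:top} and induction, both halves are exact up to every stay. The last assertion follows from \eqref{eq:times}. \qed

\subsection{Proof of Theorem~\ref{thm:entropy}}

Let $j_n=0$ for even $n$ and $j_n=1$ for odd $n$, with arbitrary signs $s_n$. Take $a_2=\delta$ and all other $a_k=0$. Only the modes $-1,0,1,2$ occur, and in each stay $q'$ is the only nonzero outer mode.

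If the pseudo-orbit is exact up to stay $n$, then \eqref{eq:muglobal} gives \eqref{eq:apriori} with $\alpha_n=\delta^2/2$. We can also take $D_n=8S+4\pi$, because for $n\ge1$ both arguments in \eqref{eq:apriori} were reset at the end of stay $n-1$. So the preceding proof works with a single value $m_n=m$, independent of $n$ and of the signs. Every sequence of signs is therefore realized with $t_{n+1}-t_n\le\tau$, for a fixed $\tau$.

The four circles $\{e^{i\theta}\gamma_{p,q,s}(0)\}$, with $\{p,q\}=\{0,1\}$ and $s=\pm1$, are disjoint. Thus there is $\epsilon_1>0$ with the following property. If one of our orbits is at the midpoint of a flight and another is $\epsilon_1$-close to it, then the second is within time $1$ of the midpoint of a flight along the same connection.

The midpoints of each orbit are more than $2S$ apart. So two orbits that remain $\epsilon_1$-close on $[0,N\tau]$ have the same signs $s_0,\dots,s_{N-1}$. We obtain $2^N$ separated orbits, and the entropy is at least $(\log2)/\tau$. \qed

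\section{Diffusion along the monotone chain}\label{sec:mono}

\subsection{A fast orbit: proof of Theorem~\ref{thm:speed}(i)}

Let $j_n=n$ and $s_n=1$. The two halves are mirror images, so we describe the first. Put $\langle k\rangle=k+k_0$, where $k_0$ is large depending on $\sigma,\Lambda,\delta$. Take
\[ a_k=a_{-k}=\langle k\rangle^{-1/2-\sigma}\quad(k\ge2),\qquad \ell_n=\left\lceil\frac{(1/2+2\sigma)\log\langle n\rangle}{2\pi(1-\sigma)\kappa}\right\rceil\quad(n\ge1), \]
and $\ell_0=2\ell_1$. Set
\[ m_n=\ell_0+\dots+\ell_n,\qquad T_n^\pm=2\pi(1\pm\sigma)\ell_n,\qquad \beta_n^+=3a_{n+2}, \]
with $m_{-1}=0$. Then $\rho_n\le\langle n\rangle^{-1/2-2\sigma}$ and $\rho_0\le k_0^{-1-4\sigma}$. For large $k_0$, conditions \eqref{eq:a} and \eqref{eq:data} hold.

Suppose that the pseudo-orbit is exact up to stay $n$. For $k\ge2$ let $\tau_k$ be the time at which stay $\min(k-2,n)$ ends, so that $\tau_k\le Ck\log\langle k\rangle$. We claim that the modes ahead of the orbit have hardly moved:
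\begin{equation}
 |\log(b_k(t)/a_k)|\le1\qquad\mbox{for }k\ge2,\ 0\le t\le\tau_k. \label{eq:frozen}
\end{equation}

Assume that \eqref{eq:frozen} holds for all $k$ up to some time, and integrate \eqref{eq:log} up to that time or up to $\tau_k$, whichever comes first. The terms $r_k$ and $r_{k+1}$, and the term $r_{k-1}$ before $\tau_{k-1}$, contribute at most
\[ Ca_k^2\tau_k\le C\langle k\rangle^{-2\sigma}\log\langle k\rangle. \]
For $k>n+2$ nothing else remains. For $k\le n+2$ there remains the integral of $r_{k-1}$ over flight $k-3$ and stay $k-2$, or over stay $0$ alone if $k=2$. By exactness and Lemma~\ref{lem:stay}(a), it is at most $C_\sigma\delta^2+C\sigma^2$. The total is less than $1/2$. Since $|\frac d{dt}\log b_k|\le2$ uniformly in $k$, a continuation argument proves \eqref{eq:frozen}.

We check (H2). By \eqref{eq:frozen}, $e^{-2}a_{n+2}^2\le A_n\le e^2a_{n+2}^2\le(\beta_n^+)^2$. We also have $X_n\le3a_{n+3}$, $Y_0\le\sigma$, and $Y_n\le C_\sigma a_{n+1}$ for $n\ge1$. Therefore
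\[ \mathcal E_n\le C_\sigma\langle n\rangle^{-1-3\sigma}\le A_n/\Lambda \]
for large $k_0$.

We check (H1). Let $n\ge1$. At the end of flight $n-1$, the equality $G_{n-1}=0$ gives $|\theta_{n+1}-\theta_n-2\pi m_{n-1}|\le2\pi$, while \eqref{eq:frozen} gives $|\theta_{n+1}|\le1+4S$. So at the beginning of stay $n$ we have $\theta_n=-2\pi m_{n-1}+O_\sigma(1)$, and this also holds for $n=0$. By \eqref{eq:frozen} and Lemma~\ref{lem:stay}(b),
\[ \Theta_n=(1+O(\sigma^2))T_n-2\pi\ell_n+O_\sigma(1). \]
This implies (H1), because $\ell_n$ is large when $k_0$ is large.

By Theorem~\ref{thm:top}, both halves are exact up to every stay. From \eqref{eq:times},
\[ \limsup_{|n|\to\infty}\frac{|t_n|}{|n|\log|n|}\le\frac{(1+\sigma)(1/2+2\sigma)}{(1-\sigma)(\lambda-\sigma)}=\frac1{2\lambda}+O(\sigma). \]
It remains to take $\sigma$ small. \qed

\subsection{No faster orbit: proof of Theorem~\ref{thm:speed}(ii)}

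Fix a small absolute $\sigma$, and let $\epsilon$ be small depending on $\sigma$. Let $b$ be any solution that $\epsilon$-shadows $\T_0\to\dots\to\T_N$.

For $0\le n<N$ let $\tau_n$ now denote the first time after $t_n$ at which $r_{n+1}=\sigma^2$. Then $b(\tau_n)$ is $C\epsilon$-close to some $e^{i\theta}\gamma_{n,n+1,1}(-S)$. For the next $2S$ units of time the solution follows this connection within $C_\sigma\epsilon$. In particular $\tau_n+2S<t_{n+1}$.

On $[\tau_n+2S,t_{n+1}]$ we have $r_n\le2\sigma^2$, because $\dot r_n<0$ at points $\epsilon$-close to $\Gamma_{n,n+1,1}$ where $r_n=2\sigma^2$. So for $1\le n<N$ we have $1-r_n\le C\sigma^2$ on the interval
\[ U_n=[\tau_{n-1}+2S,\tau_n]. \]
Lemma~\ref{lem:cone} with $\eta=\sigma$ applies there to $w_{n\pm1}$ in the $n$-th chart.

Put $A_n=r_{n+2}(\tau_n)$ and $\nu_n=\sum_{k\ge n+2}r_k(\tau_n)$. On $[\tau_{n-1},\tau_n]$, Lemma~\ref{lem:cone}(ii) and \eqref{eq:log} give
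\begin{align}
 r_{n+1}(t)&\le C_\sigma A_{n-1}e^{-2\kappa(t-\tau_{n-1})}+C\sigma^2e^{-2\kappa(\tau_n-t)},\nonumber\\
 r_{n+2}(t)&\le\min\big(\epsilon^2,\ A_ne^{C\sigma^2(\tau_n-t)}\big). \label{eq:ahead}
\end{align}
By \eqref{eq:flux},
\[ \nu_n-\nu_{n-1}+A_{n-1}=\int_{\tau_{n-1}}^{\tau_n}F_{n+1}\,dt\le C_\sigma\epsilon^2A_{n-1}+C\sigma^2A_n\le\tfrac14(A_{n-1}+A_n). \]
Sum over $1\le n<N$, and use $\nu_{N-1}\ge0$ and $\nu_0,A_{N-1}\le\epsilon^2$. This gives
\begin{equation}
 \sum_{n=0}^{N-1}A_n\le5\epsilon^2\le1. \label{eq:sum}
\end{equation}

On $U_n$ the norm $\|w_{n+1}\|$ grows from at most $C_\sigma\sqrt{A_{n-1}}$ to at least $\sigma/\sqrt3$. By \eqref{eq:w}, \eqref{eq:Q} and $r_n\le1$,
\[ \frac d{dt}\log\|w_{n+1}\|\le\lambda+C(r_{n-1}+r_{n+1}+r_{n+2}). \]
The integral of $r_{n-1}+r_{n+1}$ over $U_n$ is bounded, by Lemma~\ref{lem:cone}(ii). With \eqref{eq:ahead} we obtain
\begin{equation}
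 \lambda|U_n|\ge\tfrac12\log(1/A_{n-1})-C_\sigma-CA_n|U_n|e^{C\sigma^2|U_n|}. \label{eq:U}
\end{equation}

By \eqref{eq:sum}, at least $N-1-2N/\log N$ indices $n$ satisfy $A_{n-1},A_n\le(\log N)/N$. For such an index, either $|U_n|>\log N$, or the last term of \eqref{eq:U} is at most $CN^{-1/2}\log^2N\le C$. In both cases
\[ |U_n|\ge\frac1{2\lambda}(\log N-\log\log N-C_\sigma). \]
The intervals $U_n$ are disjoint and lie in $[t_0,t_N]$. Adding their lengths proves (ii), since $\sigma$ is absolute. \qed

\subsection{The conclusion}

The orbit of part (i), restricted to $[t_0,t_N]$, shadows the finite chain. Hence for every $\epsilon,\eta>0$,
\[ \limsup_{N\to\infty}\frac{\mathcal T(N,\epsilon)}{N\log N}\le\frac1{2\sqrt3}+\eta. \]
Letting $\eta\to0$ and using part (ii), we obtain the limit in Theorem~\ref{thm:speed}. \qed

\begin{thebibliography}{GGMP}

\bibitem[Ar]{Ar} V. I. Arnold, \emph{Instability of dynamical systems with several degrees of freedom}, Soviet Math. Dokl. 5 (1964), 581--585.

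\bibitem[Ch]{Ch} X. Chen, \emph{Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.

\bibitem[CKS+]{CK} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem[DLS]{DLS} A. Delshams, R. de la Llave, T. M. Seara, \emph{Geometric properties of the scattering map of a normally hyperbolic invariant manifold}, Adv. Math. 217 (2008), 1096--1153.

\bibitem[DSZ]{DSZ} A. Delshams, A. Simon, P. Zgliczy\'nski, \emph{Shadowing of non-transversal heteroclinic chains}, J. Differential Equations 264 (2018); arXiv:1701.08193.

\bibitem[DZ]{DZ} A. Delshams, P. Zgliczy\'nski, \emph{Shadowing of non-transversal heteroclinic chains in lattices}, preprint.

\bibitem[GG]{GG} F. Giuliani, M. Guardia, \emph{Arnold diffusion in Hamiltonian systems on infinite lattices}, arXiv:2204.10602.

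\bibitem[GGMP]{GGMP} F. Giuliani, M. Guardia, P. Martin, S. Pasquali, \emph{Chaotic-like transfers of energy in Hamiltonian PDEs}, arXiv:2006.09309.

\bibitem[GK]{GK} M. Guardia, V. Kaloshin, \emph{Growth of Sobolev norms in the cubic defocusing nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 17 (2015), 71--149.

\bibitem[GLS]{GLS} M. Gidea, R. de la Llave, T. M. Seara, \emph{A general mechanism of diffusion in Hamiltonian systems: qualitative results}, Comm. Pure Appl. Math. 73 (2020), 150--209.

\bibitem[H]{H} Z. Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. 211 (2014), 929--964.

\bibitem[KLS]{KLS} V. Kaloshin, M. Levi, M. Saprykina, \emph{Arnold diffusion in a pendulum lattice}, arXiv:1104.0580.

\bibitem[L]{L} X.-B. Lin, \emph{Using Melnikov's method to solve Silnikov's problems}, Proc. Roy. Soc. Edinburgh Sect. A 116 (1990), 295--325.

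\bibitem[Sh]{Sh} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. 3 (1967), 353--371.

\bibitem[ZGi]{ZGi} P. Zgliczy\'nski, M. Gidea, \emph{Covering relations for multidimensional dynamical systems}, J. Differential Equations 202 (2004), 32--58.

\end{thebibliography}
\end{document}
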